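\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cxi}{\check{\xi}}
\newcommand{\e}{{\rm e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\od}{{\rm d}}
\newcommand{\Cond}[1]{({\rm C}_{#1})}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
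\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Moments of all real orders]{Moments of all real orders of positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC2020 subject classification.} Primary 60G18; secondary 60G51.}

\begin{abstract}
Let $X$ be a positive self-similar Markov process with Lamperti L\'evy process $\xi$. Chaumont, Le\.{z}aj and Palmowski showed that, for $\beta>0$, the variable $X_t^\beta$ is integrable exactly when $e^{\beta\xi_1}$ is. We decide the integrability of $X_t^\beta$ on the event of survival for every real $\beta$, every $\xi$, every starting point and every time. For negative orders the criterion involves $e^{(\beta+1)\xi_1}$, and it changes at certain exceptional times, all of which we identify. The result rests on two finer theorems. The first is a two-sided estimate of $\P_x(0<X_t\leq\epsilon)$ that needs no moment or smoothness assumption. The second characterises the submultiplicative moments of $\log^+X_t$ and of its running supremum through the ascending ladder height process. We also prove the formula for integer moments under the weakest possible moment assumption.
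\end{abstract}

\maketitle

\section{Introduction}

The moments of a L\'evy process can be read from its L\'evy measure, and their finiteness does not depend on time. A positive self-similar Markov process (pssMp) is the exponential of a L\'evy process run with a random clock, and one may ask how much of this picture survives the change of clock.

Let $\xi$ be a L\'evy process, sent to $-\infty$ at an independent exponential time $\e_q$ of rate $q\geq0$. It starts from $y$ under $\PP_y$, and $\PP=\PP_0$. Write $\nu$ for its L\'evy measure and $\psi(z)=\log\EE[e^{z\xi_1};1<\e_q]\in(-\infty,\infty]$ for $z\in\R$. We exclude the trivial case $\psi\equiv0$. By Lamperti \cite{Lam}, every pssMp of index one absorbed at the origin has the form
\begin{equation}\label{lamperti}
X_t=\exp(\xi_{\tau_t}),\qquad \tau_t=\inf\{s:A_s>t\},\qquad A_s=\int_0^se^{\xi_u}\ud u,
\end{equation}
with $X_t=0$ from time $\zeta=A_\infty$ on. Other indices reduce to this one by taking a power of $X$. We write $\P_x$ for the law of $X$ started from $x$, and $\oX_t=\sup_{s\leq t}X_s$. Whenever $x=0$ is allowed, we assume the standard conditions for the existence of $\P_0$, recalled in Section \ref{sec:basic}. We study
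\[
m_\beta(x,t)=\E_x\big[X_t^\beta;\,t<\zeta\big],\qquad \beta\in\R,\ t>0.
\]

Chaumont, Le\.{z}aj and Palmowski \cite[Theorem 1.1]{CLP} proved that for $\beta>0$ both $m_\beta(x,t)$ and its Laplace transform in $t$ are finite if and only if $\psi(\beta)<\infty$. They also computed $m_n(x,t)$ for integers $n\geq1$ with $\psi(n+1)<\infty$. To treat the whole real line, we introduce the condition
\[
\Cond{\beta}\qquad
\begin{cases}
\psi(\beta)<\infty, & \text{if }\beta>0,\\
\text{no requirement}, & \text{if }-1<\beta\leq0,\\
q>0\ \text{ or }\ \lim_{s\to\infty}\xi_s=\infty\text{ a.s.}, & \text{if }\beta=-1,\\
\psi(\beta+1)<0, & \text{if }\beta<-1.
\end{cases}
\]
We call a pair $(x,t)$ \emph{exceptional} if $x>0$, the process $\xi$ has bounded variation with drift $-d<0$, and one of the following holds:
\begin{enumerate}[label={\bf E\arabic*}]
\item\label{E1} $\xi$ has no positive jumps and $t\geq x/d$;
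\item\label{E2} $\xi$ has no negative jumps and $t\leq x/d$;
\item\label{E3} $\nu$ is finite and $t=x/d$.
\end{enumerate}
All other pairs are \emph{regular}. In particular, every pair is regular when $\xi$ has unbounded variation.

\begin{theorem}\label{thm:main}
Let $\beta\in\R$, $x\geq0$ and $t>0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{m1} If $(x,t)$ is regular or $\beta\geq0$, then $m_\beta(x,t)<\infty$ if and only if $\Cond{\beta}$ holds.
\item\label{m2} Let $(x,t)$ be exceptional and $\beta<0$. If $t\neq x/d$, or if $\xi$ has no positive jumps, then $m_\beta(x,t)<\infty$. Otherwise $m_\beta(x,t)<\infty$ if and only if
\[
|\beta|\,d<q+\nu(\R)
\]
and, in addition, $\xi$ has no negative jumps or $\Cond{\beta}$ holds.
\item\label{m3} For $x,\lambda>0$, the potential $\int_0^\infty e^{-\lambda s}m_\beta(x,s)\ud s$ is finite if and only if $\Cond{\beta}$ holds.
\item\label{m4} If $\beta>0$ and $\psi(\beta)<\infty$, then $\E_x\oX_t^{\,\beta}\leq C(x+t)^\beta$ with $C$ independent of $(x,t)$, and
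\begin{equation}\label{eq:rec}
m_\beta(x,t)=x^\beta+\psi(\beta)\int_0^tm_{\beta-1}(x,s)\ud s.
\end{equation}
In particular, if $\zeta=\infty$ a.s. and $n\geq1$ is an integer with $\psi(n)<\infty$, then
\begin{equation}\label{eq:int}
\E_xX_t^n=x^n+\sum_{k=1}^n\frac{\psi(n)\cdots\psi(n-k+1)}{k!}\,x^{n-k}t^k.
\end{equation}
\end{enumerate}
\end{theorem}

Parts \ref{m1} and \ref{m2} together cover every case. By \ref{m1}, the hypothesis $\psi(n)<\infty$ for \eqref{eq:int} is also necessary. In contrast with positive moments, a negative moment can be infinite at exactly one time, see Example \ref{ex:one}.

For $\beta<0$ we prove more than finiteness. Let $\hU$ be the renewal measure of the descending ladder height process of $\xi$, and set
\[
\Phi(r)=\int_{[r,\infty)}e^{-z}\,\hU(\od z),\qquad r\in\R.
\]
Throughout, subordinators are allowed to be killed.

\begin{theorem}\label{thm:small}
Suppose that $\xi$ is not a subordinator and that $(x,t)$ is regular, with $x\geq0$. Then there is $C=C(\xi,x,t)$ such that
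\[
C^{-1}\Phi(r)\leq\P_x\big(0<X_t\leq e^{-r}\big)\leq C\,\Phi(r),\qquad r\in\R.
\]
\end{theorem}

Hence $\E_x[f(X_t);t<\zeta]$ is comparable with $\int f(e^{-z})e^{-z}\hU(\od z)$ for every non-increasing $f\geq0$.

For large values we obtain a counterpart of the Kruglov--Sato theorem \cite[Theorem 25.3]{Sato}. Let $\mu$ be the L\'evy measure of the ascending ladder height process of $\xi$.

\begin{theorem}\label{thm:large}
Let $g\colon[0,\infty)\to[1,\infty)$ be non-decreasing, with $g(a+b)\leq Cg(a)g(b)$ for some $C$ and all $a,b\geq0$. For $x\geq0$ and $t>0$ put
\[
\pi(\od y)=
\begin{cases}
\mu(y,\infty)\ud y,&\text{if }x=0,\\
\nu(\od y),&\text{if $(x,t)$ is exceptional of type \ref{E2}},\\
\mu(\od y),&\text{otherwise}.
\end{cases}
\]
Then
\[
\E_x\,g(\log^+X_t)<\infty\iff\E_x\,g(\log^+\oX_t)<\infty\iff\int_{(1,\infty)}g\ud\pi<\infty.
\]
\end{theorem}

The three measures give the same condition when $g$ is an exponential, which explains the form of the result in \cite{CLP}. They differ already for logarithmic moments, see Example \ref{ex:log}.

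The main difficulty is in Theorem \ref{thm:small}. Fluctuation theory controls time averages of the law of $X$, whereas we need a prescribed time, and $X_t$ need not have a density. We create a time average by moving a jump of $\xi$, which changes the clock $A$ but not the later position of $\xi$. Varying jump times is a known way of proving absolute continuity, see for instance Bertoin, Lindner and Maller \cite{BLM} for integrals of L\'evy processes. Here we need quantitative upper and lower bounds.

Apart from \cite{CLP}, the closest earlier results are the following. Formula \eqref{eq:int} is due, under stronger assumptions, to Bertoin and Yor \cite{BY}; see also Barczy and D\"oring \cite{BD}. The entrance law was described by Chaumont, Kyprianou, Pardo and Rivero \cite{CKPR}, and Patie and Savov \cite{PS} computed its Mellin transform, so for power moments our contribution lies mainly in the case $x>0$. When $\psi(\beta+1)<0$, an Esscher transform identifies $m_\beta(1,\cdot)$ almost everywhere with a multiple of the density of an exponential functional. By \cite{PS}, such densities can fail to be smooth only for compound Poisson processes with drift, and this suggested the case distinction in Section \ref{sec:small}. Arista and Rivero \cite{AR} related exponential functionals to renewal measures. K\"uhn \cite{Kuhn} studied submultiplicative moments of L\'evy-type processes; note that the coefficients of $\log X$ grow exponentially at $-\infty$. We know of no earlier version of Theorems \ref{thm:small} and \ref{thm:large}. The proofs do not use the results of \cite{CLP}.

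\subsection{Organisation of this paper}
Section \ref{sec:basic} collects the classical facts that we use. Section \ref{sec:occ} contains estimates integrated over time. In Section \ref{sec:small} we prove Theorem \ref{thm:small} and examine the exceptional pairs. Theorem \ref{thm:large} is proved in Section \ref{sec:large}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Basic notions}\label{sec:basic}

We write $\sigma^2$ for the Gaussian coefficient of $\xi$ and $\cxi$ for $\xi$ without killing. Integrands $f(\xi_s)$ vanish for $s\geq\e_q$. The letters $c,C$ denote positive finite constants that may change from line to line and never depend on $r$.

Fix $t>0$ and let $R$ be a stopping time of $\xi$. By \eqref{lamperti} and the strong Markov property,
\begin{equation}\label{eq:markov}
X_t=e^{\xi_R}X'_{Z_R}\quad\text{on }\{R<\e_q,\ Z_R\geq0\},\qquad\text{where }Z_s=(t-A_s)e^{-\xi_s},
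\end{equation}
and $X'$ has law $\P_1$ and is independent of the past. Taking $R=0$ reduces a pair $(x,t)$ with $x>0$ to $(1,t/x)$.

Let $H,\hH$ be the ascending and descending ladder height subordinators, and $U,\hU$ their renewal measures on $[0,\infty)$. Both measures give positive finite mass to $[0,1]$, and
\begin{equation}\label{eq:subadd}
U[z,z+1]\leq U[0,1],\qquad\hU[z,z+1]\leq\hU[0,1],\qquad z\in\R.
\end{equation}
The measure $\hU$ is finite if and only if $\Cond{-1}$ holds. It is concentrated at $0$ if and only if $\xi$ is a subordinator. Let $T_a=\inf\{s:\xi_s>a\}$. With a suitable normalisation, the Spitzer--Silverstein identity states that for Borel $f\geq0$,
\begin{equation}\label{eq:green}
G_af(y):=\EE_y\int_0^{T_a}f(\xi_s)\ud s=\int_{[0,a-y]}U(\od v)\int\hU(\od z)\,f(y+v-z).
\end{equation}
See \cite[Chapter VI, in particular Theorem 20]{Ber}. This is a form of the Wiener--Hopf factorisation and holds also for killed and compound Poisson processes. By Vigon's formula \cite{Vig} (see the appendix of \cite{PS} for the killed case),
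\begin{equation}\label{eq:vigon}
\mu(\od y)=\int\hU(\od z)\,\nu(z+\od y),\qquad y>0.
\end{equation}
If $h\geq0$ vanishes on $(-\infty,a]$ and $f(w)=\int h(w+j)\nu(\od j)$, the compensation formula then gives
\begin{equation}\label{eq:over}
\EE_y[h(\xi_{T_a});T_a<\infty]=G_af(y)=\int_{[0,a-y]}U(\od v)\int\mu(\od z)\,h(y+v+z).
\end{equation}

When $x=0$ we assume, as in \cite{CLP}, that $q=0$, that $\xi$ is not a compound Poisson process, that $\limsup_{s\to\infty}\xi_s=\infty$ a.s., and that $\EE H_1<\infty$. Then $\P_x$ has a weak limit $\P_0$ as $x\to0$. Under $\P_0$ the process is self-similar and strong Markov with the same transitions, $X_0=0$, and $X_s>0$ for all $s>0$. Moreover, with
\[
S=\inf\{s:X_s>1\},
\]
the law of $\log X_S$ under $\P_0$ has density $\mu(y,\infty)/\EE H_1$ on $(0,\infty)$, and possibly an atom at $0$. For these facts see \cite[Theorem 4]{CKPR} and Bertoin and Savov \cite{BS}.

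\section{Occupation estimates}\label{sec:occ}

We call a Borel function $f^*$ a \emph{majorant} of $f\geq0$ if $f(w+a)\leq f^*(w)$ for all $w$ and $|a|\leq1$. By spatial homogeneity,
\begin{equation}\label{eq:shift}
G_af(w)\leq G_{a+1}f^*(w')\qquad\text{if }|w-w'|\leq1.
\end{equation}
Our first lemma says that the clock can be inserted in \eqref{eq:green} at a bounded cost.

\begin{lemma}\label{lem:clock}
For each integer $N\geq1$ there is $C$ such that, for all Borel $f\geq0$ with majorant $f^*$,
\[
\EE\int_0^{T_1}A_s^Nf(\xi_s)\ud s\leq C\,G_2f^*(0).
\]
\end{lemma}

\begin{proof}
For $k\geq0$ let $I_k=[-k,1-k]$, let $\rho_k$ be the entrance time of $\xi$ in $I_k$, and let $\ell_k(s)$ be the time spent in $I_k$ before $s$. For $s\leq T_1$ we have $A_s\leq\sum_ke^{1-k}\ell_k(s)$, so $A_s^N\leq C\sum_ke^{-k}\ell_k(s)^N$ by Jensen's inequality. By Fubini's theorem and the Markov property,
\[
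\EE\int_0^{T_1}\ell_k(s)^Nf(\xi_s)\ud s=\EE\int_0^{T_1}G_1f(\xi_u)\ud\big(\ell_k(u)^N\big)\leq\EE\big[\ell_k(T_1)^N\big]\sup_{I_k}G_1f.
\]
From \eqref{eq:subadd} and \eqref{eq:green} we get $G_1\ind_{I_k}\leq C(k+1)$ on $I_k$. Kac's moment formula therefore gives $\EE[\ell_k(T_1)^N]\leq C(k+1)^N\PP(\rho_k<T_1)$. Finally, by \eqref{eq:shift} and the strong Markov property,
\[
\PP(\rho_k<T_1)\sup_{I_k}G_1f\leq\EE\big[G_2f^*(\xi_{\rho_k});\rho_k<T_1\big]\leq G_2f^*(0).
\]
Since $\sum_ke^{-k}(k+1)^N<\infty$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:origin}
For each integer $N\geq1$ we have $\E_0S^N<\infty$ and, for $f,f^*$ as above,
\[
\E_0\int_0^Ss^NX_s^{-1}f(\log X_s)\ud s\leq C\sum_{k\geq0}e^{-kN}\sup_{w\in[-k-1,-k]}G_{w+2}f^*(w).
\]
\end{lemma}

\begin{proof}
For $y\leq0$, \eqref{eq:green} gives $\E_{e^y}S=\Phi(0)\int_{[0,-y]}e^{y+v}U(\od v)$, which is bounded by \eqref{eq:subadd}. By Kac's formula $\E_xS^N$ is bounded in $x>0$, and the Markov property at time $1$ gives $\E_0S^N<\infty$.

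Let $S_k=\inf\{s:X_s>e^{-k}\}$. Under $\P_0$ these times decrease to $0$, and $S_k$ has the law of $e^{-k}S$. On $\{S_{k+1}<S_k\}$ the point $w=\log X_{S_{k+1}}$ lies in $[-k-1,-k]$. Given the past at $S_{k+1}$, the integral over $[S_{k+1},S_k]$ has expectation at most
\[
\EE\int_0^{T_1}(a+e^wA_s)^Nf(w+\xi_s)\ud s\,\Big|_{a=S_{k+1}}\leq C\big(S_{k+1}^N+e^{-kN}\big)G_{w+2}f^*(w),
\]
by Lemma \ref{lem:clock}. Take expectations and sum over $k$.
\end{proof}

In the rest of this section $\xi$ is not a subordinator. Then $c_0=\EE[e^{-\hH_1};a\leq\hH_1<\infty]>0$ for some $a>0$. Since $\hU\geq\hU*\PP(\hH_1\in\cdot)$, we have $\Phi(r+a)\geq c_0\Phi(r)$. Hence $\Phi>0$, and there is $K\geq0$, \emph{depending only on $\xi$}, such that
\begin{equation}\label{eq:doubling}
\Phi(r-y)\leq Ce^{Ky}\Phi(r),\qquad r\in\R,\ y\geq0.
\end{equation}
We use this without comment to absorb bounded shifts of $r$.

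Let $F_r(w)=e^w\ind_{\{w\leq-r\}}$, which has the majorant $eF_{r-1}$. By \eqref{eq:green},
\begin{equation}\label{eq:GF}
G_aF_r(y)=\int_{[0,a-y]}e^{y+v}\Phi(r+y+v)\,U(\od v)\leq e^a\,U[0,a-y]\,\Phi(r+y).
\end{equation}
Define
\[
u_r(t,y)=\P_{e^y}(0<X_t\leq e^{-r}),\qquad W_r(t,y)=\int_0^tu_r(s,y)\ud s=\EE_y\int_0^\infty F_r(\xi_s)\ind_{\{A_s\leq t\}}\ud s.
\]
Self-similarity reads
\begin{equation}\label{eq:scaling}
u_r(t,y+a)=u_{r+a}(te^{-a},y),\qquad W_r(t,y+a)=e^aW_{r+a}(te^{-a},y).
\end{equation}

\begin{proposition}\label{prop:W}
There are $t_1,c,C$ such that, for all $r,y\in\R$ and $t\geq1$,
\[
W_r(t_1,0)\geq c\,\Phi(r)\qquad\text{and}\qquad W_r(t,y)\leq Ct^{K+2}e^{(K+1)y^-}\Phi(r).
\]
\end{proposition}

\begin{proof}
Since $\ind_{\{A_s\leq t\}}\geq1-A_s/t$, Lemma \ref{lem:clock} and \eqref{eq:GF} give
\[
W_r(t,0)\geq U[0,1]\Phi(r+1)-Ct^{-1}\Phi(r-1).
\]
The lower bound follows by taking $t$ large.

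For the upper bound, \eqref{eq:scaling} gives $W_r(t,y)\leq tW_r(1,y-\log t)$, so we may take $t=1$. For $y<0$ we have $W_r(1,y)\leq G_0F_r(y)+\sup_{y'\geq0}W_r(1,y')$, and $G_0F_r(y)\leq C(1+|y|)e^{K|y|}\Phi(r)$. So we may take $y\geq0$. As $W_r(1,y)\leq1$, we may also take $r>2$.

Put $\rho_0'=0$, $\rho_k=\inf\{s\geq\rho'_{k-1}:\xi_s<-1\}$ and $\rho'_k=\inf\{s\geq\rho_k:\xi_s>0\}$. With $B_k=\{\rho_k<\e_q,\,A_{\rho_k}\leq1\}$,
\begin{equation}\label{eq:cycles}
W_r(1,y)\leq\sum_{k\geq1}\EE_y\big[G_0F_r(\xi_{\rho_k});B_k\big].
\end{equation}
On $\{\rho_k<\e_q\}$, the increase of $A$ over $[\rho'_{k-1},\rho_k]$ is at least $e^{-1}$ times the time that $\cxi$ needs to fall more than one unit below $\cxi_{\rho'_{k-1}}$. These times are positive and i.i.d., so $\sum_k\PP_y(B_k)\leq C$ uniformly in $y\geq0$. By \eqref{eq:GF}, the part of \eqref{eq:cycles} with $\xi_{\rho_k}\geq-2$ is thus at most $C\Phi(r)$. By the compensation formula, the remaining part is at most
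\[
\EE_y\int_0^\infty\ind_{\{A_s\leq1,\ \xi_s\geq-1\}}\int_{(-\infty,-1)}G_0F_r(\xi_s+j)\,\nu(\od j)\ud s.
\]
Since $\int_0^\infty e^{\xi_s}\ind_{\{A_s\leq1\}}\ud s\leq1$, it suffices to show that
\begin{equation}\label{eq:bigjump}
\int_{(-\infty,-1)}G_0F_r(w+j)\,\nu(\od j)\leq Ce^w\Phi(r),\qquad w\geq-1.
\end{equation}
Assume $\nu(-\infty,-1)>0$. Start $\xi$ from $w$, and let $\theta$ and $J$ be the time and size of its first jump in $(-\infty,-1)$. The event $B$ that $\theta<\e_q$ and $|\xi-w|\leq1$ on $[0,\theta)$ is independent of $J$, and its probability is positive and does not depend on $w$. By \eqref{eq:shift} and the strong Markov property,
\[
\PP_w(B)\,\EE\, G_0F_r(w+J)\leq e\,\EE_w\big[G_{w+2}F_{r-1}(\xi_\theta);B\big]\leq e\,G_{w+2}F_{r-1}(w).
\]
By \eqref{eq:GF} the last term is at most $Ce^w\Phi(r-2)$, which proves \eqref{eq:bigjump}.
\end{proof}

\begin{lemma}\label{lem:jump}
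Let $\delta,t>0$. Let $J_1,J_2$ be i.i.d., with a law whose restriction to $\R\setminus\{0\}$ is a multiple of $\ind_{\{|j|>\delta\}}\nu(\od j)$. Then there is $C$ such that, for all $r,y\in\R$,
\begin{align}
\EE\,W_r(t,J_1)&\leq C\Phi(r),\label{eq:J1}\\
\EE\big[e^{-J_1^+}W_r(t,y+J_1+J_2)\big]&\leq Ce^{(K+2)|y|}\Phi(r),\label{eq:J2}\\
\EE\big[1\wedge e^{J_1};\,J_1\leq-r\big]&\leq C\Phi(r).\label{eq:J3}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for all $t,r,y$,
\begin{equation}\label{eq:J0}
\EE\,W_r(t,y+J_1)\leq Ce^{y^+}W_{r-1}(et+e,y).
\end{equation}
An atom at $0$ satisfies this trivially. So we may let $J_1$ be the first jump of $\cxi$ of modulus larger than $\delta$, and $\theta$ its time. Let $B$ be the event that $\theta<\e_q\wedge e^{-y^+}$ and $|\xi-y|\leq1$ on $[0,\theta)$. It is independent of $J_1$. Its $\PP_y$-probability is the integral over $[0,e^{-y^+}]$ of a fixed non-increasing function that is positive near $0$, so it is at least $ce^{-y^+}$. On $B$ we have $A_\theta\leq e$ and, by \eqref{eq:scaling}, $W_r(t,y+J_1)\leq eW_{r-1}(et,\xi_\theta)$. The strong Markov property at $\theta$ gives \eqref{eq:J0}.

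Applying \eqref{eq:J0} once or twice, and then Proposition \ref{prop:W}, we obtain \eqref{eq:J1} and \eqref{eq:J2}. The bound \eqref{eq:J3} is trivial for $r<0$. If $j\leq-r\leq0$, then $W_{r-1}(1,j)\geq e^jW_{-1}(1,0)$ by \eqref{eq:scaling}. As $W_{-1}(1,0)>0$, \eqref{eq:J3} follows from \eqref{eq:J1}.
\end{proof}

\section{Small values of pssMps at a fixed time}\label{sec:small}

\subsection{Theorem \ref{thm:small} and its proof}
In this subsection $\xi$ is not a subordinator. We begin with the upper bound, for which there are two cases.

\begin{lemma}\label{lem:finite}
Suppose that $\sigma=0$ and $\nu$ is finite, and let $b\in\R$ be the drift of $\xi$. There is $C=C(\xi)$ such that, whenever $e^y+bt\neq0$,
\[
u_r(t,y)\leq\frac{Ce^{y^+}}{|e^y+bt|}\,W_{r-|b|}\big(e^{|b|}(t+1),y\big).
\]
\end{lemma}

\begin{proof}
For $0\leq s\leq e^{-y^+}$ put $t(s)=te^{bs}+e^y\int_0^se^{bv}\ud v$. With probability at least $c=e^{-q-\nu(\R)}$, the process $\xi$ neither jumps nor dies before time $s$. By the Markov property and \eqref{eq:scaling},
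\[
u_{r-|b|}(t(s),y)\geq c\,u_{r-bs}(te^{bs},y+bs)=c\,u_r(t,y).
\]
Integrate over $s$, using $t(s)\leq e^{|b|}(t+1)$ and $t'(s)=(e^y+bt)e^{bs}$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Suppose that $\sigma>0$ or $\nu$ is infinite. For every $t>0$ there is $C$ such that $u_r(t,0)\leq C\Phi(r)$ for all $r$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ write
\[
\cxi_s=\eta_s+\sum_{i\geq1}J_i\ind_{\{\theta_i\leq s\}},
\]
where $\eta$ is $\cxi$ without its jumps of modulus larger than $\delta$, and $(\theta_i)$ is a Poisson process of rate $\Lambda$. Let $\psi_\eta$ be the exponent of $\eta$, and put $N=K+3$ and $\kappa=5\max_{|z|\leq2N}|\psi_\eta(z)|$. Doob's inequality for the martingales $e^{\pm N\eta_s-s\psi_\eta(\pm N)}$ gives
\begin{equation}\label{eq:doob}
\EE\exp\Big(2N\sup_{v\leq s}|\eta_v|\Big)\leq8e^{\kappa s}.
\end{equation}

We can arrange that $\Lambda>\kappa+\sigma^2$. If $\sigma=0$, then as $\delta\to0$ we have $\Lambda=\nu(|j|>\delta)\to\infty$ and $\kappa\leq C+C\int_{\delta<|j|\leq1}|j|\,\nu(\od j)=o(\Lambda)$, so a small $\delta$ will do. If $\sigma>0$, we take $\delta=1$ and increase $\Lambda$ by adding fictitious jumps of size $0$.

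Let $M=\sup_{v\leq\theta_2}|\eta_v|$. Since $\theta_2$ has density $\Lambda^2se^{-\Lambda s}$, \eqref{eq:doob} implies
\begin{equation}\label{eq:M}
\EE\big[(1+\theta_2^{-1})e^{NM}\big]<\infty.
\end{equation}
The pair $(J_1,J_2)$ is independent of $(\eta,\theta_1,\theta_2)$. Given the $\sigma$-field $\mathcal G$ generated by $\eta,\theta_2,J_1,J_2$, the time $\theta_1$ is uniform on $[0,\theta_2]$. We split the event $\{0<X_t\leq e^{-r}\}$ into four parts. On this event $\tau_t<\e_q$, so up to time $\tau_t$ we may compute $A$ from $\cxi$.

\emph{Part 1: $\tau_t<\theta_1$.} Here $M\geq r$. By \eqref{eq:doubling}, $\Phi(0)\ind_{\{M\geq r\}}\leq\Phi(r-M)\leq Ce^{KM}\Phi(r)$, so this part has probability at most $C\Phi(r)$.

\emph{Part 2: $\theta_1\leq\tau_t<\theta_2$.} Here $J_1\leq M-r$ and $0\leq t-\int_0^{\theta_1}e^{\eta_v}\ud v\leq\theta_2e^{J_1+M}$. Given $\mathcal G$, the second condition confines $\theta_1$ to an interval of length at most $\theta_2e^{J_1+2M}$. By \eqref{eq:J3}, \eqref{eq:doubling} and \eqref{eq:M}, the probability is at most
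\[
\EE\big[e^{2M}(1\wedge e^{J_1});\,J_1\leq M-r\big]\leq C\,\EE\big[e^{2M}\Phi(r-M)\big]\leq C\Phi(r).
\]

\emph{Part 3: $\theta_2\leq\tau_t$ and $J_1\neq0$.} By the strong Markov property, the probability is at most
\begin{equation}\label{eq:part3}
\EE\big[u_r(t-A_{\theta_2},\,\eta_{\theta_2}+J_1+J_2);\ A_{\theta_2}\leq t,\ J_1\neq0\big].
\end{equation}
Given $\mathcal G$, the variable $A_{\theta_2}=\int_0^{\theta_1}e^{\eta_v}\ud v+e^{J_1}\int_{\theta_1}^{\theta_2}e^{\eta_v}\ud v$ is a monotone function of $\theta_1$. Its derivative $(1-e^{J_1})e^{\eta_{\theta_1}}$ has modulus at least $ce^{J_1^+-M}$, because $|J_1|>\delta$. So $A_{\theta_2}$ has a conditional density bounded by $C\theta_2^{-1}e^{M-J_1^+}$, and \eqref{eq:part3} is at most
\[
C\,\EE\big[\theta_2^{-1}e^{M-J_1^+}W_r(t,\eta_{\theta_2}+J_1+J_2)\big]\leq C\,\EE\big[\theta_2^{-1}e^{NM}\big]\Phi(r)\leq C\Phi(r),
\]
by \eqref{eq:J2} and \eqref{eq:M}.

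\emph{Part 4: $\theta_2\leq\tau_t$ and $J_1=0$.} This occurs only if $\sigma>0$. We must bound \eqref{eq:part3} with $J_1=0$ in place of $J_1\neq0$. Condition on $\theta_2=s$. Let $\sigma B$ be the Brownian part of $\eta$ and put, for $v\in[0,s]$,
\begin{equation}\label{eq:tent}
h(v)=s^{-1/2}\min(v,s-v),\qquad Y=\int_0^sh'(v)\ud B_v,\qquad\widetilde\eta_v=\eta_v-\sigma Yh(v).
\end{equation}
Then $Y$ is standard normal and independent of $\widetilde\eta$, and $\widetilde\eta_s=\eta_s$. Also $\widetilde M:=\sup_{v\leq s}|\widetilde\eta_v|\leq M+\sigma|Y|\sqrt s/2$. Given $\widetilde\eta$, the variable $A_s=\int_0^se^{\widetilde\eta_v+\sigma Yh(v)}\ud v$ increases in $Y$, with derivative at least $\frac\sigma4s^{3/2}\exp(-\widetilde M-\sigma|Y|\sqrt s/2)$. Its conditional density is therefore at most $Cs^{-3/2}\exp(\widetilde M+\sigma^2s/8)$. By \eqref{eq:J2}, the Cauchy--Schwarz inequality and \eqref{eq:doob}, the probability given $\theta_2=s$ is at most
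\[
Cs^{-3/2}e^{\sigma^2s/8}\,\EE\big[e^{NM+\sigma|Y|\sqrt s/2}\,\big|\,\theta_2=s\big]\Phi(r)\leq Cs^{-3/2}e^{(\kappa+\sigma^2)s}\Phi(r).
\]
This is integrable against $\Lambda^2se^{-\Lambda s}\ud s$, which completes the proof.
\end{proof}

For the lower bound we show that the variable $Z$ of \eqref{eq:markov} spreads over arbitrarily long intervals.

\begin{lemma}\label{lem:spread}
Suppose that $(1,t)$ is not exceptional of type \ref{E1} or \ref{E2}. For every $L>0$ there are $T,c,C>0$ such that
\[
\PP\big(Z_T\in\od z,\ |\xi_T|\leq C,\ T<\e_q\big)\geq c\,\ind_{[0,L]}(z)\ud z.
\]
\end{lemma}

\begin{proof}
Killing only contributes a factor $e^{-qT}$, so let $q=0$. It suffices to find $T$ and a $\sigma$-field that determines $\xi_T$ such that, with positive probability, the conditional law of $A_T$ dominates a positive multiple of Lebesgue measure on $D=[t-Le^{\xi_T},t]$.

If $\nu=0$, the hypotheses force $\sigma>0$. Use \eqref{eq:tent} with $\eta=\xi$ and $s=T=1$. Given $\widetilde\eta$, the map $Y\mapsto A_1$ is a diffeomorphism from $\R$ onto $(0,\infty)$. So $A_1$ has a positive continuous conditional density on $(0,\infty)$, and $D\subset(0,\infty)$ with positive probability.

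Let now $\nu\neq0$. Choose a compact interval $I\not\ni0$ with $\nu(I)>0$, inside $(-\infty,0)$ if possible. Let $\eta$ be $\xi$ without its jumps in $I$, and put $a=\int_0^Te^{\eta_v}\ud v$. Condition on $\eta$, on there being exactly $n$ jumps in $I$ during $[0,T]$, and on their sizes, listed in random order. If $\Sigma$ is their sum, then $\xi_T=\eta_T+\Sigma$. The vector of jump times is uniform on $[0,T]^n$, and $A_T$ is a Lipschitz function of it, equal to $ae^\Sigma$ at $(0,\dots,0)$ and to $a$ at $(T,\dots,T)$.

Suppose that $D$ lies strictly between $a$ and $ae^\Sigma$. For small $\epsilon$ and every $v\in[0,\epsilon]^n$, the values of $A_T$ on the segment $\{v+(s,\dots,s):0\leq s\leq T-\epsilon\}$ then cover $D$. The preimage of a Borel set $B\subset D$ in such a segment has length at least $|B|$ divided by the Lipschitz constant. Integrating over $v$ gives the required domination. It remains to choose $T$ and $n$ so that $D$ lies strictly between $a$ and $ae^\Sigma$ with positive probability.

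\emph{The case $I\subset(-\infty,0)$.} We claim that $\PP(a>t)>0$ for some $T$. If $-\eta$ is not a subordinator, this holds because $\eta$ exceeds any level with positive probability. Otherwise $-\eta$ is a subordinator with drift smaller than $1/t$, since \ref{E1} fails. Its jump part is arbitrarily small on $[0,T]$ with positive probability, and the claim follows again. Now take $n$ so large that $(a+Le^{\eta_T})e^{n\max I}<t<a$ with positive probability.

\emph{The case $I\subset(0,\infty)$.} Here $\xi$ has no negative jumps. Since \ref{E2} fails, there is $d'>1/t$ such that $\eta'_s=\eta_s+d's$ is not a subordinator. Then $\eta'$ enters $(-\infty,0)$ immediately \cite[Theorem VII.1]{Ber}. For each $\epsilon>0$ there is thus a rational $s>0$ with $\PP(\eta'_s<0,\,\sup_{v\leq s}\eta'_v\leq\epsilon)>0$. By iteration, $\PP(\sup_{v\leq T}\eta'_v\leq\epsilon)>0$ for all $T$. Choose $\epsilon$ and then $s_0$ so small that $a_0:=e^{2\epsilon}(s_0+1/d')<t$ and $\PP(\sup_{v\leq s_0}|\eta_v|\leq\epsilon)>0$. For every $T>s_0$, with positive probability,
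\[
|\eta_v|\leq\epsilon\ \text{ on }[0,s_0]\qquad\text{and}\qquad\eta_v\leq2\epsilon-d'(v-s_0)\ \text{ on }[s_0,T].
\]
On this event $s_0e^{-\epsilon}\leq a\leq a_0$. Take $n$ with $s_0e^{-\epsilon+n\min I}>t$, and then $T$ with $Le^{2\epsilon-d'(T-s_0)+n\max I}<t-a_0$. Then $a<t-Le^{\xi_T}$ and $t<ae^\Sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
If $x>0$, we may take $x=1$. The upper bound follows from Lemma \ref{lem:infinite}, or from Lemma \ref{lem:finite} and Proposition \ref{prop:W}, where $1+bt\neq0$ because \ref{E3} fails. For the lower bound, apply \eqref{eq:markov}, Lemma \ref{lem:spread} with $L=t_1$, and Proposition \ref{prop:W}:
\[
u_r(t,0)\geq\EE\big[u_{r+\xi_T}(Z_T,0);\,Z_T\geq0,\ T<\e_q\big]\geq c\,W_{r+C}(t_1,0)\geq c\,\Phi(r).
\]

Let $x=0$. By self-similarity, $p(s)=\P_0(X_s\leq e^{-r})$ is non-increasing in $s$. For an integer $N>K$, splitting at time $S$ gives
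\[
\frac t2\,p(t)\leq\int_{t/2}^tp(s)\ud s\leq\Big(\frac2t\Big)^N\E_0\int_0^Ss^N\ind_{\{X_s\leq e^{-r}\}}\ud s+\sup_{y\geq0}W_r(t,y).
\]
By Lemma \ref{lem:origin} with $f=F_r$ and \eqref{eq:GF}, the first term is at most $C\sum_ke^{-kN}\Phi(r-k-2)\leq C\Phi(r)$. Proposition \ref{prop:W} bounds the second. Conversely, take $L$ with $\P_0(t_1X_t\leq L)>0$. By the Markov property and \eqref{eq:scaling},
\[
L\,p(t)\geq\int_t^{t+L}p(s)\ud s=\E_0\big[X_tW_{r+\log X_t}(L/X_t,0)\big]\geq c\,\E_0[X_t;\,t_1X_t\leq L]\,\Phi\big(r+\log(L/t_1)\big),
\]
and the right-hand side is at least $c\,\Phi(r)$.
\end{proof}

\subsection{Discussion of assumptions}\label{sec:exc}
Let $(1,t)$ be exceptional. In case \ref{E1} we have $\xi_s\leq-ds$, so $\zeta\leq1/d$ and $X_t=0$ a.s. In case \ref{E2} we have $\cxi_s\geq-ds$, so
\begin{equation}\label{eq:E2}
X_t\geq e^{-d\tau_t}\geq1-td\qquad\text{on }\{t<\zeta\}.
\end{equation}
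Suppose further, in case \ref{E2}, that $\nu(\delta,\infty)>0$, and let $\theta$ be the time of the first jump larger than $\delta$. Choose $s_\delta$ with $e^\delta(1-e^{-ds_\delta})>1$. Since $\cxi_s\geq-ds+\delta\ind_{\{s\geq\theta\}}$,
\begin{equation}\label{eq:E2clock}
\int_0^{\theta+s_\delta}e^{\cxi_s}\ud s>\frac1d\geq t,\qquad\text{and hence}\qquad\tau_t\wedge\e_q\leq\theta+s_\delta.
\end{equation}

For negative moments, only the time $t=1/d$ remains. There we do not give a two-sided estimate, but we determine all power moments. We use the identities, valid for $p>0$,
\begin{equation}\label{eq:cake}
m_{-p}(e^y,t)=\int_\R pe^{pr}u_r(t,y)\ud r,\qquad\Gamma_p:=\int e^{(p-1)z}\,\hU(\od z)=\int_\R pe^{pr}\Phi(r)\ud r.
\end{equation}

\begin{proposition}\label{prop:critical}
Suppose that $(1,1/d)$ is exceptional and that $\xi$ has positive jumps. Let $p>0$. Then $m_{-p}(1,1/d)<\infty$ if and only if $pd<q+\nu(\R)$ and, in addition, $\xi$ has no negative jumps or $\Gamma_p<\infty$.
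\end{proposition}

\begin{proof}
Let $t=1/d$.

\emph{Necessity.} If $\nu$ is infinite, we are in case \ref{E2} and there is nothing to prove. If $\nu$ is finite, then $Z_s=t$ until the first jump, so
\[
m_{-p}(1,t)=\int_0^\infty e^{(pd-q-\nu(\R))s}\ud s\int m_{-p}(e^j,t)\,\nu(\od j).
\]
For $j>0$ we have $m_{-p}(e^j,t)>0$, since $t<e^j/d$. Hence $pd<q+\nu(\R)$ is necessary. If $\xi$ also has negative jumps, then $(e^j,t)$ is regular, so $\Gamma_p<\infty$ is necessary by Theorem \ref{thm:small} and \eqref{eq:cake}.

\emph{Sufficiency.} If $\xi$ has no negative jumps, choose $\delta$ with $\nu(\delta,\infty)>0$ and $pd<q+\nu(\delta,\infty)$. By \eqref{eq:E2} and \eqref{eq:E2clock}, $m_{-p}(1,t)\leq\EE e^{pd((\theta\wedge\e_q)+s_\delta)}<\infty$.

Otherwise $\nu$ is finite and $\Gamma_p<\infty$. Let $\theta$ and $J$ be the time and size of the first jump of modulus larger than $\delta$. Let $\Lambda$ be the rate of such jumps, and let $\eta$ be $\cxi$ without them. For small $\delta$ we have $\Lambda>0$ and
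\[
\psi_\eta(-p)=pd+\int_{|j|\leq\delta}(e^{-pj}-1)\,\nu(\od j)<q+\Lambda.
\]
Then $e^{-p\eta_s}\ind_{\{s<\theta\wedge\e_q\}}$ is a supermartingale and $\EE[e^{-p\eta_\theta};\theta<\e_q]<\infty$. Let $\rho$ be the exit time of $Z$ from $I=[te^{-\delta/2},te^{\delta/2}]$. On $\{t<\zeta\}$ we have $Z_{\tau_t}=0$, so $\rho<\tau_t<\e_q$. By \eqref{eq:markov} at $\rho\wedge\theta$,
\begin{equation}\label{eq:crit}
m_{-p}(1,t)=\EE\big[e^{-p\eta_\rho}m_{-p}(1,Z_\rho);\,\rho<\theta\wedge\e_q\big]+\EE\big[e^{-p\eta_\theta}m_{-p}(e^J,Z_{\theta-});\,\theta\leq\rho,\ \theta<\e_q\big].
\end{equation}
In the first term $\delta/2\leq|\log(Z_\rho/t)|\leq3\delta/2$. On this range $m_{-p}(1,\cdot)\leq C\Gamma_p$, by Lemma \ref{lem:finite}, Proposition \ref{prop:W} and \eqref{eq:cake}. In the second term $Z_{\theta-}\in I$, and $J$ is independent of everything else in the expectation. For $z\in I$ we have $|e^J-zd|\geq ce^{J^+}$, so Lemma \ref{lem:finite} and \eqref{eq:J1} give $\EE\,m_{-p}(e^J,z)\leq C\Gamma_p$ uniformly on $I$. Both terms of \eqref{eq:crit} are therefore finite.
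\end{proof}

\begin{example}\label{ex:one}
Let $\xi_s=5N_s-s$, where $N$ is a Poisson process of rate $1/4$. Then $\xi$ drifts to $\infty$ and has all exponential moments, and $X$ never reaches $0$. The moment $\E_1X_t^{-1/2}$ is finite for $t<1$ by \eqref{eq:E2}, and for $t>1$ by Theorem \ref{thm:small}. It is infinite for $t=1$ by Proposition \ref{prop:critical}.
\end{example}

\section{Submultiplicative moments}\label{sec:large}

We set $g(y)=g(0)$ for $y\in[-\infty,0]$, so that $\log^+$ may be replaced by $\log$. From \eqref{lamperti}, $\P_x(\inf_{s\leq t}X_s\geq x/e)\to1$ as $x\to\infty$. By the strong Markov property, for any stopping time $R$ of $X$ and any $x\geq0$,
\begin{equation}\label{eq:stay}
\E_x[g(\log X_R);R\leq t]=\infty\quad\Longrightarrow\quad\E_x\,g(\log X_t)=\infty.
\end{equation}
Also, since $X_S\geq1$, self-similarity gives
\begin{equation}\label{eq:afterS}
\oX_t\leq1\ \text{ on }\{S=\infty\},\qquad\oX_t\leq X_S\,\oX{}'_t\ \text{ on }\{S<\infty\},
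\end{equation}
where $X'$ has law $\P_1$ and is independent of the past at $S$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Integrals of $g$ are over $(1,\infty)$. We must show that $\int g\ud\pi<\infty$ implies $\E_xg(\log\oX_t)<\infty$, and that $\int g\ud\pi=\infty$ implies $\E_xg(\log X_t)=\infty$. In Steps 1--4 we take $x=1$.

\emph{Step 1: $\int g\ud\mu<\infty$ is always sufficient.} By \eqref{eq:over}, $\EE[g(\xi_{T_1});T_1<\infty]<\infty$. Let $R_0=0$ and $R_k=\inf\{s>R_{k-1}:\xi_s>\xi_{R_{k-1}}+1\}$. Put
\[
D_k=\xi_{R_k}-\xi_{R_{k-1}}\geq1,\qquad B_k=e^{-\xi_{R_{k-1}}}(A_{R_k}-A_{R_{k-1}}).
\]
Given the past at $R_{k-1}<\infty$, the pair $(D_k,B_k)$ has the possibly defective law of $(\xi_{T_1},A_{T_1})$. Let $n$ be the last index with $R_n<\infty$ and $A_{R_n}\leq t$. Then $\log\oX_t\leq1+D_1+\dots+D_n$, and $B_k\leq te^{1-k}$ for $k\leq n$. Hence
\[
\E_1\,g(\log\oX_t)\leq g(1)\sum_{n\geq0}\ \prod_{k=1}^nC\,\EE\big[g(\xi_{T_1});\,T_1<\infty,\ A_{T_1}\leq te^{1-k}\big].
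\]
As $A_{T_1}>0$, the $k$th factor tends to $0$ by dominated convergence, and the series converges.

\emph{Step 2: $\int g\ud\nu<\infty$ is sufficient in case \ref{E2}.} We may assume $\nu\neq0$. There is $N>0$ with $g(y)\leq Ce^{Ny}$ for $y\geq0$. Let $\eta$ be $\cxi$ without its jumps larger than $\delta$. Take $\delta$ so small that $\nu(\delta,\infty)>0$ and $\psi_\eta(2N)\leq0$. Then $\PP(\sup_s\eta_s>y)\leq e^{-2Ny}$. By \eqref{eq:E2clock}, and since $\cxi_s+sd$ is non-decreasing,
\[
\log\oX_t\leq\sup_{s\leq\theta}\eta_s+(\cxi_\theta-\cxi_{\theta-})+\big(\cxi_{\theta+s_\delta}-\cxi_\theta+s_\delta d\big).
\]
The three terms are independent and non-negative. Each has a finite $g$-moment, the last one by \cite[Theorem 25.3]{Sato}.

\emph{Step 3: $\int g\ud\nu<\infty$ is always necessary.} By the compensation formula,
\[
\EE[g(\xi_{T_1});\,T_1<\infty,\ A_{T_1}\leq t]\geq\EE\int_0^{T_1}\ind_{\{A_s\leq t,\ \xi_s\geq-1\}}\ud s\int_{(2,\infty)}g(j-1)\,\nu(\od j).
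\]
The first factor on the right is positive, so \eqref{eq:stay} applies.

\emph{Step 4: $\int g\ud\mu<\infty$ is necessary outside case \ref{E2}.} Suppose $\int g\ud\mu=\infty$. Let $g_n=g\wedge n$ and $\gamma_n=\int g_n\ud\mu$, so that $\gamma_n$ is finite and tends to $\infty$. The function
\[
f_n(w)=\int g_n(w+j)\ind_{\{w+j>4\}}\,\nu(\od j)
\]
is non-decreasing, with majorant $f_n^*=f_n(\cdot+1)$. We have $g_n(y+3)\leq Cg_n(y)$ uniformly in $n$. So \eqref{eq:over} gives $G_1f_n(0)\geq c\gamma_n-C$ and $G_2f_n^*(0)\leq C\gamma_n$. By the compensation formula and Lemma \ref{lem:clock}, for every $z>0$,
\[
\EE[g(\xi_{T_1});\,T_1<\infty,\ A_{T_1}\leq z]\geq\EE\int_0^{T_1}f_n(\xi_s)\ind_{\{A_s\leq z\}}\ud s\geq(c-C/z)\gamma_n-C,
\]
with constants independent of $n$ and $z$. Letting $n\to\infty$ and using \eqref{eq:stay}, we find $t_2$ such that
\begin{equation}\label{eq:late}
\E_1\,g(\log X_z)=\infty\qquad\text{for all }z\geq t_2.
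\end{equation}
We pass to the given time $t$. If $\xi$ is a subordinator, then $\mu$ is a multiple of $\nu$ and Step 3 applies. Otherwise, as $\mu\neq0$ rules out \ref{E1}, Lemma \ref{lem:spread} gives $T$ with $\PP(Z_T\geq t_2,\,T<\e_q)>0$. Now \eqref{eq:markov}, \eqref{eq:late} and $g(y)\leq Cg(|\xi_T|)g(\xi_T+y)$ yield $\E_1g(\log X_t)=\infty$.

\emph{Step 5: the case $x=0$.} By Section \ref{sec:basic}, $\int g\ud\pi<\infty$ if and only if $\E_0g(\log X_S)<\infty$. This condition implies $\int g\ud\mu<\infty$, because $g(y)\leq C\int_{y-1}^yg(v)\ud v$. Sufficiency thus follows from \eqref{eq:afterS} and Step 1.

Suppose that $\E_0g(\log X_S)=\infty$. If $\int g\ud\mu=\infty$, take $s<t$ with $\P_0(t_2X_s\leq t-s)>0$, and conclude by \eqref{eq:late} and the Markov property at $s$. If $\int g\ud\mu<\infty$, define $f,f^*$ as in Step 4 with $g$ in place of $g_n$. For $w\leq0$ we have $G_{w+2}f^*(w)\leq G_2f^*(0)<\infty$. By the compensation formula and Lemma \ref{lem:origin},
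\[
\E_0\big[S\,g(\log X_S);\,\log X_S>4\big]=\E_0\int_0^SsX_s^{-1}f(\log X_s)\ud s<\infty.
\]
Hence $\E_0[g(\log X_S);S>t]$ is finite, so $\E_0[g(\log X_S);S\leq t]$ is infinite, and \eqref{eq:stay} completes the proof.
\end{proof}

\begin{example}\label{ex:log}
Let $q=0$, $\EE\xi_1=0$ and $\EE\xi_1^2<\infty$. Then $\hH$ has finite mean, so $\hU[0,z]$ grows linearly. Apply Theorem \ref{thm:large} and \eqref{eq:vigon} with $g(y)=(1+y)^p$, $p>0$. We find that $\E_x(\log^+X_t)^p<\infty$ if and only if $\EE(\xi_1^+)^{p+k}<\infty$, where $k=0$ in case \ref{E2}, $k=2$ if $x=0$, and $k=1$ otherwise. So the Lamperti time change does not preserve logarithmic moments.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The case $\beta=0$ is trivial.

\emph{Negative orders.} Let $\beta=-p<0$. We first check that $\Gamma_p<\infty$ is equivalent to $\Cond{-p}$. For $p<1$, $\Gamma_p$ is finite by \eqref{eq:subadd}. For $p=1$ it is the total mass of $\hU$. For $p>1$, letting $a\to\infty$ in \eqref{eq:green} gives
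\[
\int_0^\infty e^{s\psi(1-p)}\ud s=\Gamma_p\int e^{(1-p)v}\,U(\od v),
\]
and the last integral is positive and finite.

If $\xi$ is a subordinator, then $\Gamma_p<\infty$ and all pairs are regular. For $x>0$ we have $m_{-p}(x,t)\leq x^{-p}$. For $x=0$, Lemma \ref{lem:origin} gives $\P_0(X_t\leq\epsilon)\leq\P_0(\epsilon S\geq t)=O(\epsilon^N)$ for every $N$. So \ref{m1} and \ref{m3} hold.

If $\xi$ is not a subordinator, \ref{m1} follows from Theorem \ref{thm:small} and \eqref{eq:cake}. Part \ref{m2} follows from the first paragraph of Section \ref{sec:exc} and Proposition \ref{prop:critical}. By Proposition \ref{prop:W} and \eqref{eq:cake}, for all large $t$,
\[
c\,\Gamma_p\leq\int_0^tm_{-p}(1,s)\ud s\leq Ct^{K+2}\,\Gamma_p.
\]
Together with self-similarity, this gives \ref{m3}.

\emph{Positive orders.} Let $\beta>0$ and $g(y)=e^{\beta y}$. By \eqref{eq:vigon},
\[
\int_{(1,\infty)}e^{\beta y}\mu(\od y)=\int_{(1,\infty)}e^{\beta j}\int_{[0,j-1)}e^{-\beta z}\,\hU(\od z)\,\nu(\od j).
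\]
The inner integral increases to a positive finite limit as $j\to\infty$. So the left-hand side is finite if and only if $\psi(\beta)<\infty$. By Fubini's theorem, the same is true of $\int_1^\infty e^{\beta y}\mu(y,\infty)\ud y$. (In particular, $\psi(\beta)<\infty$ implies the condition $\EE H_1<\infty$ needed for $\P_0$.) Theorem \ref{thm:large} now gives \ref{m1}.

Assume $\psi(\beta)<\infty$. For $x=e^{-a}\leq1$, by \eqref{eq:over} and \eqref{eq:subadd},
\[
\E_x[X_S^\beta;S<\infty]\leq e^\beta+\int_{[0,a]}e^{\beta(v-a)}U(\od v)\int_{(1,\infty)}e^{\beta y}\mu(\od y)\leq C.
\]
By \eqref{eq:afterS} and Theorem \ref{thm:large}, $\E_x\oX_1^{\,\beta}$ is thus bounded for $x\in[0,1]$. Scaling by $x+t$ gives $\E_x\oX_t^{\,\beta}\leq C(x+t)^\beta$. With \ref{m1}, this proves \ref{m3}.

\emph{The identities.} Let $x=e^y>0$. The process $e^{\beta\xi_s}-\psi(\beta)\int_0^se^{\beta\xi_v}\ud v$ is a martingale, so for every $k>0$,
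\[
\EE_y\,e^{\beta\xi_{\tau_t\wedge k}}=x^\beta+\psi(\beta)\,\EE_y\int_0^{\tau_t\wedge k}e^{\beta\xi_v}\ud v.
\]
Let $k\to\infty$. The variable on the left is dominated by $\oX_t^{\,\beta}$. It converges to $X_t^\beta$, because on $\{\tau_t=\infty\}$ the process $\xi$ is killed or tends to $-\infty$. The expectation on the right increases to $\int_0^tm_{\beta-1}(x,s)\ud s$, which is finite by \ref{m3} since $\Cond{\beta-1}$ holds. This proves \eqref{eq:rec} for $x>0$.

For $x=0$, the Markov property at $s<t$ gives $m_\beta(0,t)=m_\beta(0,s)+\psi(\beta)\int_s^tm_{\beta-1}(0,v)\ud v$, and we let $s\to0$, using $m_\beta(0,s)=s^\beta m_\beta(0,1)$. Finally, if $\zeta=\infty$ then $m_0\equiv1$, and \eqref{eq:int} follows from \eqref{eq:rec} by induction on $n$. \qed

\begin{remark}
For a killed process, the coefficient $\psi(\beta)$ in \eqref{eq:rec} includes the killing rate. It cannot be replaced by the exponent of $\cxi$, which appears in the closing remark of \cite{CLP}. For instance, if $\cxi\equiv0$ and $q>0$, then $\E_xX_t=xe^{-qt/x}$.
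\end{remark}

\end{document}
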